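# A short proof of convergence for the distributed gradient method with idling nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakovetić, Bajović, Krejić and Krklec Jerinkić proved that the distributed projected gradient method keeps its limit when nodes idle with probability tending to zero. It also keeps essentially its linear rate if that probability decays fast enough. We give a self-contained proof of under a page. The idea is not to analyse the rounds in which some node idles: each is charged the diameter of the feasible set, and a union bound gives one scalar recursion from which all the conclusions follow. The proof needs no independence. It also gives the optimal condition for almost sure convergence and the optimal linear factor, both of which improve on the original statements.

## 1. Setting and results

### The algorithm

We use the setting of [1].

- $X\subset\mathbb R^d$ is nonempty, compact and convex.
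- $f_1,\dots,f_N:\mathbb R^d\to\mathbb R$ are $\mu$-strongly convex with $L$-Lipschitz gradients, where $0<\mu\le L$.
- $C$ is the symmetric stochastic $N\times N$ weight matrix of the network, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_N>0$.
- The step size satisfies $0<\alpha\le\lambda_N/L$.

For $x=(x_1,\dots,x_N)\in(\mathbb R^d)^N$, put $F(x)=\sum_i f_i(x_i)$ and $(Cx)_i=\sum_jC_{ij}x_j$. Norms are Euclidean, and $\Pi_X$ and $\Pi$ are the projections onto $X$ and $X^N$. Write

$$
\rho=1-\alpha\mu\in[0,1),\qquad D=\max_{y\in X}\|y\|,\qquad G=\max_i\max_{y\in X}\|\nabla f_i(y)\|,\qquad R=2\sqrt N D .
$$

Thus $X^N$ has diameter at most $R$, and $\|\nabla F\|\le\sqrt N G$ on $X^N$.

The *standard method* iterates the map

$$
T(x)=\Pi\big(Cx-\alpha\nabla F(x)\big).
$$

The *idling method* starts at $x^0\in X^N$. In round $k$, each node is active with probability $p_k>0$ and idle with probability $u_k=1-p_k$. Let $z_i^k\in\{0,1\}$ indicate that node $i$ is active. The update is

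$$
x_i^{k+1}=\Pi_X\Big(x_i^k+\sum_jC_{ij}z_i^kz_j^k\,(x_j^k-x_i^k)-\frac{\alpha z_i^k}{p_k}\nabla f_i(x_i^k)\Big). \tag{1}
$$

An idle node keeps its estimate. An active node averages with its active neighbours and takes a projected gradient step.

### The best previously known result

Let $x^\bullet$ be the limit of the standard method. The main results of [1], its Theorems 2 and 3, also assume a connected network, equal initial estimates, and activations independent across nodes and rounds. They state:

- **(A)** If $u_k\to0$, then $\mathbb E\|x^k-x^\bullet\|^2\to0$.
- **(B)** If $u_k=O(k^{-1-\zeta})$ for some $\zeta>0$, then $x^k\to x^\bullet$ almost surely.
- **(C)** If $u_k=\delta^{k+1}$ with $0<\delta<1$, then $\mathbb E\|x^k-x^\bullet\|=O(k\eta^k)$, where $\eta=\max\{\rho,\sqrt\delta\}$. In particular, the bound is $O(k\rho^k)$ when $\delta\le\rho^2$.

The proof in [1] is the only one I know of. It treats (1) as an inexact gradient method for a penalty function and uses seven lemmas (Lemmas 4–10). These include a spectral estimate for random weight matrices, a bound on the disagreement between nodes, a second-moment bound on the gradient error, and an inexact-gradient theorem imported from [3].

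The sequel [2] proves analogous results for a different, quasi-Newton algorithm, again assuming $u_k=O(k^{-1-\zeta})$. Larsson and Michelusi [4] give a simple analysis of decentralized gradient descent by contraction mappings. Their noisy contraction theorem requires conditionally mean-zero errors, and $x^{k+1}-T(x^k)$ does not in general have this property.

### What is new

**Theorem.** *The standard method converges to the unique fixed point $x^\bullet$ of $T$. For every $x^0\in X^N$, and under arbitrary dependence among the activations, the idling method satisfies the following.*

- **(a)** *If $u_k\to0$, then $\mathbb E\|x^k-x^\bullet\|^2\to0$.*
- **(b)** *If $\sum_ku_k<\infty$, then $x^k\to x^\bullet$ almost surely.*
- **(c)** *If $u_k=\delta^{k+1}$ with $0<\delta<1$, then $\mathbb E\|x^k-x^\bullet\|=O(k\max\{\rho,\delta\}^k)$. The factor $k$ can be dropped if $\delta\ne\rho$.*

This contains (A)–(C), because $k^{-1-\zeta}$ is summable and $\delta<\sqrt\delta$.

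The main contribution is the proof, all of which is in Section 2. It uses no random matrices, spectral gap, disagreement bound, variance calculation or inexact-gradient theorem. Section 3 contains supplements that the Theorem does not need: the explicit constant of [1], the optimality of (a)–(c), and the location of $x^\bullet$.

The tools are classical. Step 1 is the familiar contraction property of a gradient step; see [4] for the decentralized case. Stability of contractions under perturbation goes back to Ostrowski [5]. Splitting a random iteration into good steps and worst-case steps is also used in empirical dynamic programming [6]. The observation here is that, for (1), the split "everyone is active, or not" already gives sharp conclusions.

## 2. The proof

**Step 1: $T$ is a $\rho$-contraction.** The function $F$ is $\mu$-strongly convex with $L$-Lipschitz gradient. If $F$ is smooth, the map $x\mapsto Cx-\alpha\nabla F(x)$ has a symmetric Jacobian with eigenvalues in

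$$
[\lambda_N-\alpha L,\;1-\alpha\mu]\subseteq[0,\rho],
$$

so this map is $\rho$-Lipschitz. For general $F$, apply this to its mollifications and pass to the limit. They are smooth averages of translates of $F$, so they have the same constants $\mu$ and $L$, and their gradients converge pointwise to $\nabla F$.

Since $\Pi$ is nonexpansive, $T$ is a $\rho$-contraction of $X^N$. By Banach's theorem, its iterates converge to its unique fixed point $x^\bullet$.

**Step 2: either everyone is active, or not.** Put $r_k=\|x^k-x^\bullet\|$ and $m_k=\mathbb E r_k$. We always have $r_k\le R$. Let $A_k$ be the event that all nodes are active in round $k$. Then $\mathbb P(A_k)\le p_k$, and the union bound gives $\mathbb P(A_k^c)\le Nu_k$.

On $A_k$, the update (1) is the standard step with $\alpha/p_k$ in place of $\alpha$. Hence $x^{k+1}$ is within $\alpha\sqrt NG\,u_k/p_k$ of $T(x^k)$, which is within $\rho r_k$ of $x^\bullet$. Off $A_k$, we use only $r_{k+1}\le R$. Therefore

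$$
r_{k+1}\le\rho r_k+\alpha\sqrt NG\,\frac{u_k}{p_k}\,\mathbf 1_{A_k}+R\,\mathbf 1_{A_k^c}.
$$

Taking expectations, with $K=\alpha\sqrt NG+NR$, gives

$$
\boxed{\,m_{k+1}\le\rho\,m_k+Ku_k\,}. \tag{2}
$$

**Step 3: the three conclusions.**

(a) By (2), the finite number $\ell=\limsup m_k$ satisfies $\ell\le\rho\ell$, so $\ell=0$. Hence $\mathbb Er_k^2\le Rm_k\to0$.

(b) Summing (2) gives $(1-\rho)\sum_{k=0}^n m_k\le R+K\sum_{k\ge0}u_k$ for every $n$. Thus $\sum_kr_k$ has finite expectation. It is therefore almost surely finite, and $r_k\to0$ almost surely.

(c) Iterating (2) gives

$$
m_k\le R\rho^k+K\sum_{t=1}^k\rho^{k-t}\delta^t\le(R+Kk)\max\{\rho,\delta\}^k .
$$

If $\delta\neq\rho$, the sum equals $\delta(\rho^k-\delta^k)/(\rho-\delta)$, which removes the factor $k$. ∎

## 3. Supplements

### 3.1 The explicit constant

Remark 6 of [1] makes (C) explicit:

$$
m_k\le12\sqrt N\max\Big\{D,\frac{\alpha G}{p_{\min}(1-\beta)}\Big\}\,k\eta^k\qquad(k\ge1).
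$$

Here $p_{\min}$ is a positive lower bound for the $p_k$, and $\beta\in(0,1)$ is a mixing parameter of the random network. Our constant $K$ grows like $N^{3/2}$. Applying the union bound edge by edge recovers the order $\sqrt N$ and gives a bound stronger than the one above.

**Proposition 1.** *Let $M=\max\{D,\alpha G\}$. If $u_k=\delta^{k+1}$, then*

$$
m_k\le(\mathbb Er_k^2)^{1/2}\le6\sqrt N\,M\,k\eta^k\qquad(k\ge1).
$$

*Proof.* Fix $k$ and let $\Delta_i=\|x_i^{k+1}-T(x^k)_i\|$. The point $T(x^k)_i$ is given by (1) with $p_k$ and all the $z_j^k$ replaced by $1$. Hence

$$
\Delta_i\le2D\sum_jC_{ij}(1-z_i^kz_j^k)+\alpha G\,\big|z_i^k/p_k-1\big| .
$$

We have $\mathbb E(1-z_i^kz_j^k)\le2u_k$ and $\mathbb E|z_i^k/p_k-1|=2u_k$, so $\mathbb E\Delta_i\le6Mu_k$. Also $\Delta_i\le2M$, since it is a distance between points of $X$. Thus $\mathbb E\Delta_i^2\le12M^2u_k$. Step 1 and Minkowski's inequality now give

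$$
(\mathbb Er_{k+1}^2)^{1/2}\le\rho\,(\mathbb Er_k^2)^{1/2}+M\sqrt{12Nu_k}.
$$

Iterating yields $(\mathbb Er_k^2)^{1/2}\le\sqrt NM(2+\sqrt{12}\,k)\eta^k$, and $2+\sqrt{12}<6$. ∎

### 3.2 Optimality

**Proposition 2.** *Even under all the assumptions of [1], including independent activations and $\inf_kp_k>0$, there is an instance in which the hypotheses of (a) and (b) are necessary for their conclusions. Moreover, the factor $\max\{\rho,\delta\}$ in (c) cannot in general be lowered, and neither can the factor $\eta$ for $(\mathbb Er_k^2)^{1/2}$.*

*Proof.* Take $N=2$, $d=1$, $C_{12}=1/4$, $x^0=(1,1)$ and $0<\alpha\le\lambda_2=1/2$. Both examples below have $\mu=L=1$.

*First example.* Let $X=[-1,1]$, $f_1(y)=(y-1)^2/2$ and $f_2(y)=(y+1)^2/2$. Substitution shows that $x^\bullet=(s,-s)$, where $s=2\alpha/(1+2\alpha)\le1/2$.

Let $B_k$ be the event that node 1 is active and node 2 is idle in round $k$. These events are independent, and $\mathbb P(B_k)=p_ku_k$. On $B_k$,

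$$
x_1^{k+1}=\min\Big\{1,\;x_1^k+\frac{\alpha}{p_k}(1-x_1^k)\Big\}\ge x_1^k+\alpha(1-x_1^k).
$$

Equivalently, $(x_1^{k+1}-s)-\rho(x_1^k-s)\ge\alpha(1-s)$. Therefore

$$
r_k+r_{k+1}\ge\tfrac\alpha2\,\mathbf 1_{B_k}. \tag{3}
$$

If $\sum_k u_k=\infty$, the second Borel–Cantelli lemma shows that almost surely infinitely many $B_k$ occur. Then $\mathbb P(x^k\to x^\bullet)=0$ by (3).

Inequality (3) also gives

$$
m_k+m_{k+1}\ge\tfrac\alpha2\,p_ku_k,\qquad \mathbb Er_k^2+\mathbb Er_{k+1}^2\ge\tfrac{\alpha^2}8\,p_ku_k .
$$

So mean-square convergence to $x^\bullet$ forces $u_k\to0$. For $u_k=\delta^{k+1}$, no factor below $\delta$ is possible for $m_k$, and none below $\sqrt\delta$ for $(\mathbb Er_k^2)^{1/2}$.

*Second example* (adapted from Remark 3 of [1]). Let $X=[0,1]$ and $f_1(y)=f_2(y)=y^2/2$, so that $x^\bullet=0$. The argument of $\Pi_X$ in (1) is at most $1$, so projecting does not decrease it. When we sum (1) over $i$, the averaging terms cancel. Since $z^k$ is independent of $x^k$,

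$$
\mathbb E(x_1^{k+1}+x_2^{k+1})\ge\rho\,\mathbb E(x_1^k+x_2^k).
$$

Hence $(\mathbb Er_k^2)^{1/2}\ge m_k\ge\sqrt2\,\rho^k$, and no factor below $\rho$ is possible. ∎

Thus the largest $\delta$ that guarantees the standard factor $\rho$ for the expected distance is $\delta=\rho$. The value $\delta=\rho^2$ recommended in [1] is the threshold for the root-mean-square distance.

### 3.3 The location of the limit

Theorem 1 of [1] is a benchmark result about the standard method alone. Its rate bound $\|T^k(x^0)-x^\bullet\|\le R\rho^k$ follows from Step 1. For completeness we also prove its other assertion, with a smaller constant. No novelty is claimed for this.

**Proposition 3.** *Suppose $N\ge2$ and the network is connected, so that $\gamma=1-\lambda_2>0$. Let $x^\star$ minimize $\sum_if_i$ over $X$, and put $y=(x^\star,\dots,x^\star)$. Then*

$$
\|x^\bullet-y\|^2\le\frac{\alpha NG^2}{4\mu\gamma}.
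$$

*Proof.* Let $v=x^\bullet-y$. Let $\bar x\in X$ be the average of the $x_i^\bullet$, and put $w=x^\bullet-(\bar x,\dots,\bar x)$. Optimality of $x^\star$ gives $\langle\nabla F(y),v-w\rangle\ge0$.

Since $x^\bullet=T(x^\bullet)$ and $Cy=y$, the variational inequality for the projection gives

$$
\langle(I-C)v+\alpha\nabla F(x^\bullet),\,v\rangle\le0.
$$

Using $\langle(I-C)v,v\rangle\ge\gamma\|w\|^2$ and strong convexity, we obtain

$$
\gamma\|w\|^2+\alpha\mu\|v\|^2\le-\alpha\langle\nabla F(y),v\rangle\le\alpha\sqrt NG\|w\|\le\gamma\|w\|^2+\frac{\alpha^2NG^2}{4\gamma}.
$$

Cancel $\gamma\|w\|^2$ and divide by $\alpha\mu$. ∎
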